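\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\uhr}{{\upharpoonright}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Ultrafilter bases and expansions of Cantor space]
{Ultrafilter bases, dominating functions,\\ and expansions of Cantor space}
\author{Claude}
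\date{Autonomous unpublished manuscript}

\begin{abstract}
Lempp, Miller, Nies and Soskova proved that ultrafilter bases and maximal independent families for the computable sets compute dominating functions. We determine what becomes of this theorem in larger Boolean algebras. For the full power set, with complexity measured after collapsing the continuum, its statement about independent families is provable in ZFC. Its statement about ultrafilters is independent of ZFC: it holds for an ultrafilter $U$ exactly when $U$ is not Canjar.

Behind these results is a topological description of generic Muchnik reducibility. Give the finite powers of an expansion of Cantor space the topology generated by existential formulas. We show that the expansion is equivalent to Cantor space if and only if all these powers are $\sigma$-compact, and that it computes Baire space if and only if one of them is not Menger. We then find an expansion by a single $\mathbf\Delta^0_2$ relation that lies strictly between Cantor space and Baire space. This solves a problem left open by Andrews, Miller, Schweber and Soskova.

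For countable Turing ideals, we show that the dividing line is being a Scott ideal. We also settle whether ultrafilter bases and maximal independent families can be computed directly from each other.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cardinal characteristic records how many sets or functions are needed to perform some task. Its analog in computability theory records which oracles can perform the task for the computable sets or functions; see Brendle, Brooke-Taylor, Ng and Nies~\cite{BBNN}. Lempp, Miller, Nies and Soskova~\cite{LMNS} extended this analogy to the ultrafilter number~$\mathfrak u$ and the independence number~$\mathfrak i$. They proved that both analogs are Medvedev equivalent to the problem of dominating all computable functions. McDonald~\cite{McD} obtained a similar result for ideal independent families.

Set theory distinguishes these characteristics. If $\mathfrak d$ is the dominating number, then $\mathfrak d\le\mathfrak i$ is provable, whereas $\mathfrak u<\mathfrak d$ is consistent (see Blass~\cite{Blass}). One would therefore like to know why ultrafilter bases compute dominating functions, and how much of this is special to the computable sets. The definitions in~\cite{LMNS} are made for any countable Boolean algebra of sets, with a view to later work. That paper also asks whether the two kinds of families can be computed from each other without passing through domination. We address these questions for countable Turing ideals and for the algebra of all sets.

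\subsection{The mass problems of a Turing ideal}

Let $\cK$ be a countable Turing ideal, and let $\B$ consist of the subsets of~$\omega$ with degree in~$\cK$. We identify a set with the sequence of its columns. An \emph{enumeration} of a family is a sequence whose range is that family, and a \emph{list} is an enumeration of~$\B$. A function is \emph{dominating} if it eventually dominates each function with degree in~$\cK$. We call $\cK$ a \emph{Scott ideal} if each infinite binary tree in~$\cK$ has a path in~$\cK$.

A set $X$ \emph{splits} $Y$ if both $Y\cap X$ and $Y\setminus X$ are infinite. The \emph{cells} of a family are the sets obtained by taking finitely many distinct members, complementing some of them, and intersecting.

\begin{definition}[\cite{LMNS}]
An \emph{ultrafilter base} is a sequence $\omega=F_0\supseteq^*F_1\supseteq^*\cdots$ in~$\B$ such that each $F_n\setminus F_{n+1}$ is infinite and no member of~$\B$ splits every~$F_n$. A sequence in~$\B$ is \emph{maximal independent} if its cells are infinite and no member of~$\B$ splits them all. The corresponding mass problems are denoted $\cU_\B$ and~$\cI_\B$.
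\end{definition}

\subsection{The algebra of all sets}

To treat $\mathcal P(\omega)$ itself, we make it countable. Fix $G$ generic over~$V$ for the poset of finite injective sequences from~$\mathfrak c$. In $V[G]$, the reals of~$V$, which we call \emph{ground reals}, form a countable Scott ideal. From Section~\ref{s:exp} on, the words ``list'' and ``dominating'' refer to this ideal. Structures, families and ultrafilters will be taken from~$V$, and their topological properties will be evaluated in~$V$. Oracles will be taken from~$V[G]$.

Our structures have computable relational languages with equality. A \emph{copy} of a structure is the atomic diagram of an isomorphic structure on~$\omega$. We write $\cA\le^*\cA'$ if each copy of~$\cA'$ computes a copy of~$\cA$. This is the \emph{generic Muchnik reducibility} of Knight, Montalb\'an and Schweber~\cite{KMS}. They showed that it does not depend on the extension in which the structures are made countable.

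\emph{Cantor space}~$\cC$ is $2^\omega$ with the predicates ``$x(k)=1$'', and \emph{Baire space}~$\cN$ is $\omega^\omega$ with the predicates ``$x(k)=l$''. Downey, Greenberg and Miller~\cite{DGM} proved that $\cN$ is equivalent to the field of real numbers, and that $\cC<^*\cN$; see also Igusa and Knight~\cite{IK}. Andrews, Miller, Schweber and Soskova~\cite{AMSS} constructed a structure strictly between $\cC$ and~$\cN$. They showed that no expansion of~$\cC$ by unary relations, or by closed relations, lies strictly between the two. They left open whether any expansion does.

\subsection{Existential topologies}

\begin{definition}
For a structure~$\cA$ with domain~$A$, the \emph{existential topology} on~$A^n$ has as a base the sets defined by finitary existential formulas without parameters. We write $\cA^n$ for this space.
\end{definition}

A second countable space is \emph{Menger} if for all open covers $\{O_{k,l}: l\in\omega\}$, $k\in\omega$, there is $g\in\omega^\omega$ such that each point lies in $\bigcup_{l<g(k)}O_{k,l}$ for infinitely many~$k$. It is enough to consider covers by basic sets. Compact spaces are Menger. The property is preserved by countable unions, closed subspaces, continuous images, and products with compact spaces. If $x\mapsto f_x$ maps a Menger space continuously into~$\omega^\omega$, then some $g$ satisfies $\forall x\,\exists^\infty k\,[f_x(k)<g(k)]$.

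Ultrafilters on~$\omega$ are assumed nonprincipal. An ultrafilter is \emph{Canjar} if Mathias forcing with it adds no dominating real. Canjar~\cite{Canjar} showed that such ultrafilters exist if $\mathfrak d=\mathfrak c$, and that they are $P$-points. Chodounsk\'y, Repov\v s and Zdomskyy~\cite{CRZ} proved that an ultrafilter is Canjar if and only if it is a Menger subspace of~$2^\omega$.

\subsection{The results}

Our main result locates an arbitrary expansion~$\cA$ of Cantor space by countably many relations. No definability assumption is made on these relations. By Theorems~\ref{t:menger} and~\ref{t:compact},
\begin{align*}
\cA\equiv^*\cC&\iff\text{every $\cA^n$ is $\sigma$-compact},\\
\cA\ge^*\cN&\iff\text{some $\cA^n$ is not Menger}.
\end{align*}

The second criterion separates the two halves of the theorem in~\cite{LMNS}. Every maximal independent family computes a dominating function (Theorem~\ref{t:mif}). The bases of an ultrafilter all do so if and only if it is not Canjar (Theorem~\ref{t:uf}). Canjar ultrafilters are in fact the only obstruction, in the following sense: there are none if and only if \emph{every} relation that is not~$\mathbf\Delta^0_2$ expands~$\cC$ to a structure computing~$\cN$ (Theorem~\ref{t:ind}). These statements are independent of ZFC.

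The two criteria together solve the problem from~\cite{AMSS}. In Theorem~\ref{t:between} we give, in ZFC, a binary $\mathbf\Delta^0_2$ relation~$E$ with $\cC<^*(\cC,E)<^*\cN$.

We begin with countable ideals. Given a list, there are direct reductions in both directions between $\cU_\B$ and~$\cI_\B$. Without a list, one of them survives and the other fails (Theorems~\ref{t:direct} and~\ref{t:sep}). Given a list, ultrafilter bases always compute dominating functions exactly when the ideal is not a Scott ideal (Theorem~\ref{t:scott}). So the theorem of~\cite{LMNS} fails, for instance, for the arithmetical sets.

\section{Ultrafilter bases for countable Turing ideals}\label{s:ctble}

\subsection{Direct reductions between \texorpdfstring{$\cU_\B$ and $\cI_\B$}{U and I}}

Let $X\circ Y$ be the set of $k$-th elements of~$X$ for $k\in Y$, and let $\Ev$ be the set of even numbers. Suppose that $Z$ computes a sequence of sets in~$\B$. Any term built from these sets and~$\Ev$ by~$\circ$ and Boolean operations denotes a member of~$\B$. This member is computable from~$Z$, uniformly in the term.

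\begin{fact}\label{f:limit}
If $Z'$ computes a sequence of terms denoting an ultrafilter base $\langle F_n\rangle$, then $Z$ uniformly computes an ultrafilter base whose $n$-th set is almost equal to~$F_n$.
\end{fact}

\begin{proof}
For $n>0$, decide whether $x$ is in the $n$-th set by evaluating the stage~$x$ approximation to the $n$-th term.
\end{proof}

\begin{theorem}\label{t:direct}
There are Turing functionals, independent of the ideal, that compute
\begin{enumerate}
\item a member of~$\cI_\B$ from any member of~$\cU_\B$;
\item a member of~$\cU_\B$ from any member of~$\cI_\B$ and any list.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) After taking finite intersections, we may assume that $F_{n+1}\subseteq F_n$. Suppose that $H_0,\dots,H_{n-1}$ have been defined, that their $2^n$ cells are infinite, and that one of these cells is~$F_n$. Let $H_n$ be the union of $F_{n+1}$ and the sets $Y\circ\Ev$ for the other cells~$Y$. Then $H_n$ splits all $2^n$ cells, and $F_n\cap H_n=F_{n+1}$. The resulting sequence is independent. It is maximal because every $F_n$ is a cell.

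(2) Let $\langle L_n\rangle$ be the list. Start with $F_0=\omega$. Given~$F_n$, put $X=F_n\circ\Ev$. The set of~$k$ such that the $k$-th element of~$X$ lies in~$L_n$ belongs to~$\B$, so it fails to split some cell~$Y$. Then $L_n$ does not split $X\circ Y$. This is a $\Sigma^0_2$ property of the oracle, so its jump finds such a~$Y$. Let $F_{n+1}=X\circ Y$, and apply Fact~\ref{f:limit}.
\end{proof}

The list cannot be omitted in~(2). The next proof adapts Jockusch's construction of a degree without bi-immune sets~\cite{J69}. Sacrificing some intervals while keeping others free is an idea from Shelah's proof that $\mathfrak i<\mathfrak u$ is consistent~\cite{Shelah}.

\begin{theorem}\label{t:sep}
There is a principal ideal such that $\emptyset'$ computes a member of~$\cI_\B$, while no member of~$\cU_\B$ is arithmetical. In particular, $\cU_\B$ is not Muchnik reducible to~$\cI_\B$.
\end{theorem}

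\begin{proof}
We build a set~$C$ with two properties.
\begin{itemize}
\item[(a)] For each $X\le_T C$, either $X$ or its complement has an infinite computable subset.
\item[(b)] For each arithmetical $\subseteq^*$-decreasing sequence $\langle F_n\rangle$ of infinite sets, some $Z\le_T C$ splits every~$F_n$.
\end{itemize}
By \cite[Theorem~4.3 and the remark following it]{LMNS}, $\emptyset'$ computes an independent sequence of computable sets such that each infinite computable set almost contains a cell. By~(a), this sequence is maximal among the $C$-computable sets. So the ideal generated by~$C$ will be as required.

A \emph{condition} consists of a computable binary tree~$T$, a computable set~$D$, and a finite nonempty set~$\cV$ of ultrafilters containing~$D$. A node of~$T$ has two successors if its length is in~$D$, and one otherwise. An extension shrinks~$T$ and enlarges~$\cV$. The set~$C$ will be the common path of a decreasing sequence of conditions.

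We can always restrict $T$ to the nodes comparable with a given node. We can also \emph{prune} it, as follows. Suppose that $m_0<m_1<\cdots$ is computable, and that each node of length~$m_j$ is effectively assigned an extension of length~$m_{j+1}$. For some residue class modulo $|\cV|+1$, the union~$J$ of the intervals $[m_j,m_{j+1})$ with $j$ in that class belongs to no member of~$\cV$. Keep only the assigned extensions for these~$j$, and replace $D$ by $D\setminus J$. This is a condition.

For~(a), consider a functional~$\Phi$. If there are a node and an input~$i$ such that no extension of the node makes $\Phi(i)$ converge to $0$ or~$1$, restrict to that node. Otherwise, assign to each node of length~$m_j$ an extension deciding $\Phi(0),\dots,\Phi(j)$, and prune. Now $\Phi$ computes a set from each path. Hence, uniformly in a node~$\tau$, we can compute
\[
A_\tau=\{i:\Phi^X(i)=0\text{ for all paths }X\succ\tau\}.
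\]
If some $A_\tau$ is infinite, restrict to~$\tau$. Otherwise, we can effectively find $i_j>i_{j-1}$ such that every node of length~$m_j$ has an extension giving $\Phi(i_j)=1$. Prune again. In either case, $\Phi^C$ will be constant on an infinite computable set.

For~(b), choose an ultrafilter~$W$ containing all the~$F_n$. Let $\pi$ enumerate the current set~$D$ in increasing order, and add $\pi(W)$ to~$\cV$. In every later condition, infinitely many branching levels lie in $\pi[F_n]$. By restricting to suitable nodes at later stages, we ensure that $Z=\pi^{-1}[C]$ splits each~$F_n$. There are only countably many requirements, so all can be met.
\end{proof}

\subsection{Scott ideals}

For a list~$L$, let $\Inf(L)=\{e: L_e\text{ is infinite}\}$.

\begin{fact}\label{f:inf}
An oracle $Z\ge_T L$ computes a dominating function if and only if $\Inf(L)\le_T Z'$.
\end{fact}

\begin{proof}
If $d$ is dominating, then $L_e$ is infinite if and only if it meets $[k,d(k)]$ for almost all~$k$. So $\Inf(L)$ is $\Sigma^0_2[Z]$ as well as $\Pi^0_2[Z]$. Conversely, take a $Z$-computable approximation to $\Inf(L)$. Let $d(k)$ be the least $s\ge k$ such that, for each $e\le k$, either $L_e$ has more than $k$ elements below~$s$, or $L_e$ appears finite at stage~$s$. Then $d$ dominates the increasing enumeration of each infinite~$L_e$.
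\end{proof}

Part~(1) below is the argument of Jockusch~\cite{J72} that was also used in~\cite{LMNS}. Part~(2) combines a compactness argument in the style of~\cite{DGM} with the method of Jockusch and Stephan~\cite{JS}.

\begin{theorem}\label{t:scott}
Let $\cK$ be a countable Turing ideal.
\begin{enumerate}
\item If $\cK$ is not a Scott ideal, then every list computes both an ultrafilter base and a dominating function.
\item If $\cK$ is a Scott ideal, then some list~$L$ computes no ultrafilter base, and some $Z\ge_T L$ computes an ultrafilter base but no dominating function.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a list~$L$, we can obtain an ultrafilter base by starting from $F_0=\omega$ and letting $F_{n+1}$ be an infinite one of
\begin{equation}\label{e:two}
(F_n\circ\Ev)\cap L_n\qquad\text{and}\qquad(F_n\circ\Ev)\setminus L_n.
\end{equation}
By Fact~\ref{f:limit}, an oracle $Z\ge_T L$ computes an ultrafilter base if $Z'$ can make these choices. It can do so if it computes $\Inf(L)$, because $L'$ finds the place of each term in the list.

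(1) Let $T\in\cK$ be an infinite binary tree with no path in~$\cK$. Uniformly in a set~$X$, build a $\Pi^0_1[T\oplus X]$ class~$P_X$ as follows. Start copying~$T$. Whenever a new element of~$X$ appears, restrict to a longer string that is still alive, and restart the copy of~$T$ above it. If $X$ is finite, then each member of~$P_X$ computes a path of~$T$. If $X$ is infinite, then $P_X$ has a unique member, which is computable from $T\oplus X$. Thus $L_e$ is infinite if and only if some $L_j$ lies in~$P_{L_e}$. It follows that $\Inf(L)\le_T L'$.

(2) Let $L$ be sufficiently generic for the poset of finite sequences from~$\B$. Suppose that $p$ forces $\Phi^L$ to be a sequence of infinite sets. Fix~$k$ and $n\le k$. We claim that for each extension~$q$ of~$p$ by $k$ \emph{arbitrary} sets, some finite part of an oracle consistent with~$q$ makes $\Phi$ put a number $\ge k$ into the $n$-th set. Indeed, the counterexamples form a $\Pi^0_1[p]$ class with no member in~$\cK$, and this class is empty because $\cK$ is a Scott ideal.

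By compactness, there is a $p$-computable function~$f$ such that these numbers can always be found below~$f(k)$. Let $k_0=0$ and $k_{j+1}=f(k_j)$. For each~$n$, each $q\supseteq p$ and all large~$j$, some extension of~$q$ forces that the $n$-th set meets $[k_j,k_{j+1})$. So $p$ forces that $\bigcup_j[k_{2j},k_{2j+1})$ splits every set in~$\Phi^L$. Hence $L$ computes no ultrafilter base, and in particular $\Inf(L)\not\le_T L'$.

By the cone avoidance basis theorem, there is $D\ge_T L'$ of PA degree relative to~$L'$ with $\Inf(L)\not\le_T D$. By jump inversion, there is $Z\ge_T L$ with $Z'\equiv_T D$. Finiteness of a set in~\eqref{e:two} is $\Sigma^0_1[L']$, and at most one of the two sets is finite. So $Z'$ can make the choices, and $Z$ computes an ultrafilter base. By Fact~\ref{f:inf}, it computes no dominating function.
\end{proof}

\section{The complexity of expansions of Cantor space}\label{s:exp}

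We now work with the ideal of ground reals. A copy of~$\cC$ is a list without repetitions, and it computes every ground real. For a structure~$\cA$ of size~$\mathfrak c$, a bijection in~$V$ turns $G$ into a generic copy~$\cA_G$. The conditions for this copy are the finite injective sequences from~$A$.

\subsection{Dominating functions and the Menger property}

The following is from~\cite{DGM}; we recall the argument.

\begin{fact}\label{f:baire}
An oracle computes a copy of~$\cN$ if and only if it computes a list and a dominating function.
\end{fact}

\begin{proof}
The forward direction is clear. For the converse, Fact~\ref{f:inf} lets us approximate whether $L_e$ is infinite, coinfinite, and different from all earlier sets in the list. Start a copy of~$L_e$ whenever the answer becomes yes. If it changes to no, complete that copy to a cofinite set not used before. At each stage, also add the first unused cofinite set. This enumerates the infinite ground sets without repetitions. Their sequences of gaps form a copy of~$\cN$.
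\end{proof}

Call a structure \emph{separated} if any two of its elements are distinguished by a quantifier-free formula. Every expansion of~$\cC$ is separated.

\begin{theorem}\label{t:menger}
Let $\cA$ be a separated structure of size~$\mathfrak c$.
\begin{enumerate}
\item If some $\cA^n$ is not Menger, then there is a ground real~$z$ such that every copy of~$\cA$, together with~$z$, uniformly computes a dominating function.
\item If every $\cA^n$ is Menger, then $\cA_G\oplus z$ computes no dominating function for any ground real~$z$.
\end{enumerate}
In particular, an expansion $\cA$ of~$\cC$ satisfies $\cA\ge^*\cN$ if and only if some $\cA^n$ is not Menger.
\end{theorem}

\begin{proof}
(1) Let $z$ code existential formulas $\varphi_{k,l}$ defining covers of~$\cA^n$ for which the Menger property fails. Given a tuple~$\bar a$ in a copy, search for an~$l$ and witnesses to $\varphi_{k,l}(\bar a)$. Let $h_{\bar a}(k)$ be the first~$l$ found. For each ground function~$g$, some $\bar a$ satisfies $\varphi_{k,l}$ with $l<g(k)$ for only finitely many~$k$. Then $h_{\bar a}$ dominates~$g$. So the maximum of $h_{\bar a}(k)$ over the first $k$ tuples is a dominating function of~$k$.

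(2) Suppose that $p$ forces $\Phi^{\cA_G\oplus z}$ to be total. For $n\ge|p|$, let $X_n$ be the set of conditions of length~$n$ extending~$p$. Since $\cA$ is separated, $X_n$ is closed in~$\cA^n$, and hence Menger.

Let $O^n_{k,l}$ consist of the $q\in X_n$ having an extension whose diagram gives a computation $\Phi(k)=l$. The existence of an extension that realizes a given finite part of a diagram is an existential property of~$q$. So $O^n_{k,l}$ is open in~$X_n$. For fixed $n$ and~$k$, these sets cover~$X_n$. Let $g_n$ be given by the Menger property, and let $g\in V$ dominate all the~$g_n$. For each $q\supseteq p$, there are infinitely many~$k$ such that some extension of~$q$ forces $\Phi^{\cA_G\oplus z}(k)<g(k)$. Thus $p$ forces that this function does not dominate~$g$.

The last assertion follows from Fact~\ref{f:baire}.
\end{proof}

\begin{remark}\label{r:unary}
Suppose that $\cA$ is separated and has only unary relations. Give $A$ the topology generated by the quantifier-free formulas. Then $\cA^n$ is the product space with the sets $x_i=x_j$ made clopen. Indeed, if a tuple is moved slightly while its equalities are preserved, then witnesses occurring in the tuple can move with it, and the other witnesses can stay fixed. Thus $\cA^n$ is a finite union of copies of $F_\sigma$ subspaces of powers of~$A$. It follows that all $\cA^n$ are Menger, or $\sigma$-compact, if and only if all finite powers of~$A$ are.
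\end{remark}

\begin{cor}\label{c:fam}
Let $\cF\subseteq2^\omega$ be nonempty. If some finite power of~$\cF$ is not Menger, then every enumeration of~$\cF$, together with a fixed ground real, computes a dominating function. Otherwise, some enumeration of~$\cF$ and some list jointly compute no dominating function.
\end{cor}

\begin{proof}
The proof of Theorem~\ref{t:menger}(1) applies to enumerations. For the second statement, apply Theorem~\ref{t:menger}(2) and Remark~\ref{r:unary} to the disjoint union of~$\cC$ and its substructure~$\cF$, with a predicate distinguishing the two parts.
\end{proof}

\subsection{Equivalence with Cantor space and \texorpdfstring{$\sigma$}{sigma}-compactness}

For an expansion of~$\cC$, the existential topology refines the usual one. Hence an existentially compact set is closed in the usual topology, and the two topologies agree on it.

\begin{theorem}\label{t:compact}
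An expansion $\cA$ of~$\cC$ satisfies $\cA\equiv^*\cC$ if and only if every $\cA^n$ is $\sigma$-compact.
\end{theorem}

\begin{proof}
$\Rightarrow$: Let $p$ force that $\Phi^{\cC_G}$ is a copy of~$\cA$. Fix $m,l\in\omega$ and $\bar e\in\omega^n$. Let $K$ consist of the pairs $(q,\bar a)\in(2^\omega)^m\times(2^\omega)^n$ such that
\begin{itemize}
\item $q$ extends~$p$, and its entries differ pairwise below~$l$;
\item no finite part of a diagram consistent with~$q$ makes $\Phi$ assign to some $e_j$ a bit that disagrees with~$a_j$.
\end{itemize}
Then $K$ is compact in the usual topology. If $(q,\bar a)\in K$, then $q$ forces that $\bar e$ represents~$\bar a$ in the computed copy. Every $\bar a$ is forced by some condition to be represented by some~$\bar e$. So the projections of the countably many sets~$K$ cover~$A^n$.

It remains to check that each projection $K\to\cA^n$ is continuous. Suppose that $(q,\bar a)\in K$ and that $\bar a$ satisfies an existential formula~$\varphi$. Some finite part of a diagram consistent with~$q$ makes $\Phi$ output witnesses to $\varphi(\bar e)$. If $(q',\bar a')\in K$ is close to $(q,\bar a)$, then this finite part is realized by an extension of~$q'$. That extension forces both $\varphi(\bar e)$ and that $\bar e$ represents~$\bar a'$. Hence $\varphi(\bar a')$ holds.

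\medskip
$\Leftarrow$: We compute a copy of~$\cA$ from a list~$L$ by a finite injury construction. Write $\cA^n$ as an increasing union of compact sets~$K^n_k$. Let the ground real~$z$ code trees for these closed sets. Let it also code which existential sentences hold, and which existential formulas hold throughout $K^n_k\cap B$, for basic clopen sets~$B$. Then $z\le_T L$. By $\mathbf\Pi^1_1$ absoluteness, the closed sets coded by these trees still cover $(2^\omega)^n$ in~$V[G]$.

For a tuple $\bar a$ of length~$n$, put
\[
P_{k,\sigma}(\bar a)=\{b\succ\sigma:\bar ab\in K^{n+1}_k\}.
\]
Uniformly in~$\bar a$, there is a nonempty $\Pi^0_1[z\oplus\bar a]$ class of sets~$w$ whose $\langle k,\sigma\rangle$-th column lies in $P_{k,\sigma}(\bar a)$ whenever that class is nonempty. (Require the column to extend~$\sigma$, and from then on to pass at each node to a successor that survives at least as long as the other one.) We call the members of this class \emph{selectors} for~$\bar a$. A tuple of ground reals has a ground selector.

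A \emph{finite diagram} is a finite conjunction~$\theta$ of literals in variables $v_0,v_1,\dots$ that is satisfiable in~$\cA$ and declares its variables distinct. A \emph{guess} is a finite sequence of entries. Entry~$j$ consists of a variable~$u_j$, a real~$a_j$, a number~$k_j$, and, for even~$j$, a set~$w_j$. The sets and reals are specified as members of~$L$ or as columns of such members, and variables may be repeated. Entry~$j$ asserts that
\[
(a_0,\dots,a_j)\in K^{j+1}_{k_j},
\]
and, for even~$j$, that $w_j$ is a selector for $(a_0,\dots,a_{j-1})$. A guess is \emph{correct} if all its assertions hold. False assertions are eventually refuted by~$L$.

A guess \emph{secures} $\theta$ if its variables occur in~$\theta$ and, for each entry~$j$, there is a basic neighborhood~$B$ of $(a_0,\dots,a_j)$ such that every tuple in $K^{j+1}_{k_j}\cap B$ gives the values of $u_0,\dots,u_j$ in some solution of~$\theta$. This relation is c.e.\ in~$L$, and it passes to initial segments of the guess. Existential formulas define relatively open subsets of each~$K^n_k$. Therefore a correct guess secures~$\theta$ if and only if $\theta$ has a solution with $u_j=a_j$ for all~$j$.

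\medskip
\noindent\emph{Construction.} We maintain a finite diagram~$\theta$ and a guess securing it. Both are initially empty.

\emph{Stage~$s$.} If some entry is refuted within $s$ steps, delete the first such entry and all later ones. Let $n$ be the length of the remaining guess, and let $\bar a$ be its tuple of reals. If $n$ is even, let $w$ be the first member of~$L$ that is not refuted as a selector for~$\bar a$ within $s$ steps.

Search for a finite diagram $\theta'\supseteq\theta$ and an entry~$n$ such that the extended guess secures~$\theta'$. We require that $\theta'$ mention $v_0,\dots,v_s$ and decide the first $s$ atomic formulas, that $k_n\ge s$, and that the following hold.
\begin{itemize}
\item If $n=2i+1$, then $a_n=L_i$.
\item If $n=2i$, then $u_n=v_i$ and $w_n=w$. Moreover, for some~$\sigma$, the real $a_n$ is the $\langle k_n,\sigma\rangle$-th column of~$w$, and $\theta'$ says that $v_i$ extends~$\sigma$.
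\end{itemize}
Simultaneously, search for a refutation of the guess, or of~$w$ if $n$ is even. If a refutation is found first, end the stage. Otherwise, adopt $\theta'$ and the new entry.

\medskip
\noindent\emph{Verification.}

\begin{claim}
Every stage ends.
\end{claim}

We may assume that the guess is correct and, if $n$ is even, that $w$ is a selector. Take a solution of~$\theta$ agreeing with the guess. Extend it injectively to enough further variables, making sure that $L_i$ is among its values if $n=2i+1$. Let $\theta''\supseteq\theta$ be a finite diagram true of this solution that mentions these variables and decides the required formulas. If $n$ is odd, then $\theta''$ and any large~$k_n$ will do.

If $n=2i$, let $b$ be the value of~$v_i$, and take $k\ge s$ with $\bar ab\in K^{n+1}_k$. For a long enough $\sigma\prec b$, every member of $P_{k,\sigma}(\bar a)$ is the value of~$v_i$ in a solution of~$\theta''$ that agrees with the guess. This class contains~$b$, so it contains the $\langle k,\sigma\rangle$-th column of~$w$. That column gives a correct new entry, and we obtain $\theta'$ by adding ``$v_i$ extends~$\sigma$'' to~$\theta''$.

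\begin{claim}
For each~$n$, entry~$n$ is eventually permanent.
\end{claim}

Suppose that the earlier entries are permanent, hence correct, with reals~$\bar a$. For even~$n$, the chosen~$w$ is eventually a true selector. So at all late stages, entry~$n$ is supplied if it is missing. If $n=2i+1$, any entry supplied late enough is correct, because $k_n\ge s$ and the sets $K^{n+1}_k$ increase.

Now let $n=2i$, and suppose that entry~$n$ is deleted infinitely often. Since $w$ is a selector, each late deletion shows that the corresponding class $P_{k_n,\sigma}(\bar a)$ is empty. The numbers~$k_n$ involved are unbounded. The strings~$\sigma$ are pairwise comparable, because the diagram says that $v_i$ extends each of them. Take $b\in V[G]$ extending all these strings. Then $\bar ab$ belongs to no~$K^{n+1}_k$, a contradiction.

\medskip
It follows that infinitely many stages extend~$\theta$, so we compute a complete atomic diagram. Assign to~$v_i$ the real in permanent entry~$2i$. Every finite part of the diagram is contained in finite diagrams secured by arbitrarily long correct initial segments of the permanent guess. Hence the assignment satisfies it. The odd entries show that the assignment is onto. Thus the diagram is a copy of~$\cA$.
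\end{proof}

\section{Ultrafilters and independent families in the power set}

\subsection{Maximal independent families}

For independent families, the lower bound of~\cite{LMNS} holds outright. The proof is Shelah's argument for $\mathfrak d\le\mathfrak i$ (see~\cite{Blass}), with the Menger property in place of small cardinality.

\begin{theorem}\label{t:mif}
Let $\cF\in V$ be a maximal independent family. Then every enumeration of~$\cF$, together with a fixed ground real, computes a dominating function.
\end{theorem}

\begin{proof}
By Corollary~\ref{c:fam}, it suffices to refute the assumption that all finite powers of~$\cF$ are Menger. Choose distinct $D_0,D_1,\ldots\in\cF$ that converge in~$2^\omega$, and let $\cF'$ be the rest of~$\cF$. Then $\cF'$ is $F_\sigma$ in~$\cF$, so the spaces of injective tuples from~$\cF'$ are Menger.

For $x\in2^\omega$, let $C^x_k$ be the cell of $D_0,\dots,D_{k-1}$ specified by $x\uhr k$. Fix disjoint countable dense sets $Q_0,Q_1\subseteq2^\omega$. For a cell $Y$ of~$\cF'$ and $x\in Q_0\cup Q_1$, the function
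\[
k\mapsto\min\bigl((Y\cap C^x_k)\setminus[0,k)\bigr)
\]
depends continuously on the tuple defining~$Y$. So a single~$g$ exceeds each of these functions infinitely often.

Put $B_x=\bigcup_k\bigl(C^x_k\cap[k,g(k))\bigr)$. This set is almost contained in each~$C^x_k$, and it meets each cell of~$\cF'$ in an infinite set. After finite changes, the sets $B_x$ for $x\in Q_0\cup Q_1$ are pairwise disjoint. Every cell of~$\cF$ contains sets $Y\cap C^x_k$ with $x\in Q_0$, and also such sets with $x\in Q_1$. Hence $\bigcup_{x\in Q_0}B_x$ splits every cell, contrary to maximality.
\end{proof}

\subsection{Ultrafilter bases and Canjar ultrafilters}

An ultrafilter base $\langle F_n\rangle\in V[G]$ \emph{generates} $U\in V$ if $U$ consists of the ground sets that almost contain some~$F_n$.

\begin{theorem}\label{t:uf}
Let $U\in V$ be an ultrafilter.
\begin{enumerate}
\item If $U$ is not Canjar, then every ultrafilter base generating~$U$, together with a fixed ground real, uniformly computes a dominating function. Moreover, $(\cC,U)\ge^*\cN$.
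\item If $U$ is Canjar, then some ultrafilter base generating~$U$ and some list jointly compute no dominating function. Moreover, $\cC<^*(\cC,U)\not\ge^*\cN$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $z$ code basic open covers $\{O_{k,l}\}_l$ of~$U$ for which the Menger property fails. For $F\in U$, the supersets of~$F$ form a compact subset of~$U$. So $F\oplus z$ uniformly computes a function~$h_F$ such that the $O_{k,l}$ with $l<h_F(k)$ cover this subset.

Given a ground function~$g$, take $x\in U$ that lies in $\bigcup_{l<g(k)}O_{k,l}$ for only finitely many~$k$. Some $F=F_n\setminus[0,m)$ is contained in~$x$, and then $h_F$ dominates~$g$. Hence $k\mapsto\max_{n,m\le k}h_{F_n\setminus[0,m)}(k)$ is dominating. The second statement follows from Theorem~\ref{t:menger}.

(2) The map $(x,y_1,\dots,y_n)\mapsto(x\cup y_1,\dots,x\cup y_n)$ takes $U\times(2^\omega)^n$ onto~$U^n$. So all powers of~$U$ are Menger. Complementation is a homeomorphism between $U$ and $2^\omega\setminus U$. By Remark~\ref{r:unary} and Theorem~\ref{t:menger}, the generic copy~$Z$ of $(\cC,U)$ computes no dominating function.

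This copy gives a list~$L$ and decides which~$L_e$ lie in~$U$. Start with $F_0=\omega$. The sets $F_n\circ\Ev$ and~$L_n$ divide $F_n$ into four parts; let $F_{n+1}$ be the part in~$U$. The oracle~$Z'$ can identify this part. By Fact~\ref{f:limit}, $Z$ computes an ultrafilter base generating~$U$.

Finally, $U$ is not Borel, hence not $\sigma$-compact. So $(\cC,U)\not\le^*\cC$ by Theorem~\ref{t:compact}.
\end{proof}

We next extract a Canjar ultrafilter from any sufficiently complicated relation that fails to compute Baire space. Bella, Tokg\"oz and Zdomskyy~\cite{BTZ} proved a result in a similar spirit, obtaining $P$-points from covering properties of remainders of topological groups.

\begin{lemma}\label{l:extract}
Suppose that $X_1\subseteq2^\omega$ is not $\mathbf\Delta^0_2$, and let $X_0$ be its complement. If all finite powers of the topological sum $X_0\sqcup X_1$ are Menger, then there is a Canjar ultrafilter.
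\end{lemma}

\begin{proof}
Since $X_1$ is not $\mathbf\Delta^0_2$, there is a nonempty closed set in which both $X_0$ and~$X_1$ are dense (see \cite[Section~22]{Kechris}). This set is perfect, so we may assume that it is~$2^\omega$. For $\varepsilon<2$, choose finite sets $D^\varepsilon_0\subseteq D^\varepsilon_1\subseteq\cdots\subseteq X_\varepsilon$ such that each string of length~$k$ has an extension in~$D^\varepsilon_k$. For $x\in X_\varepsilon$, let
\[
f_x(k)=\min\{l: x\uhr l\text{ has no extension in }D^{1-\varepsilon}_k\}.
\]
The map $x\mapsto f_x$ is continuous on $X_0\sqcup X_1$. Apply the Menger property to maxima of finitely many~$f_x$. We obtain a strictly increasing~$g$ such that any finitely many of the sets $\{k:f_x(k)<g(k)\}$ have infinite intersection. Let $W$ be an ultrafilter containing all these sets.

Put $k_0=0$, $k_{j+1}=g(k_j)+1$ and $I_j=[k_j,k_{j+1})$. Choose $r<2$ with $\bigcup_m I_{r+2m}\in W$. Then
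\[
U=\Bigl\{y\subseteq\omega:\bigcup_{m\in y}I_{r+2m}\in W\Bigr\}
\]
is an ultrafilter. We define a continuous map $y\mapsto x=x(y)$. Let $x\uhr k_r$ consist of zeros. Given $x\uhr k_j$, where $j=r+2m$, take its leftmost extension~$d$ in~$D^{y(m)}_{k_j}$, and let $x\uhr k_{j+2}=d\uhr k_{j+2}$.

Suppose that $x\in X_\varepsilon$ and $y(m)=1-\varepsilon$. For $k\in I_j$, where $j=r+2m$, we have $f_x(k)>k_{j+2}>g(k)$. Hence $\{m:y(m)=1-\varepsilon\}\notin U$. It follows that $y\in U$ if and only if $x(y)\in X_1$. Thus $U$ is the projection of a closed subset of $2^\omega\times X_1$, and so it is Menger.
\end{proof}

\begin{theorem}\label{t:ind}
The following are equivalent.
\begin{enumerate}
\item There is no Canjar ultrafilter.
\item Every ultrafilter base generating an ultrafilter of~$V$, together with some ground real, computes a dominating function.
\item Every expansion of~$\cC$ having a relation that is not~$\mathbf\Delta^0_2$ is $\ge^*\cN$.
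\item Every expansion of~$\cC$ by unary relations is either $\equiv^*\cC$ or $\ge^*\cN$.
\end{enumerate}
These statements are independent of ZFC.
\end{theorem}

\begin{proof}
Theorem~\ref{t:uf} gives (1)$\Leftrightarrow$(2) and (4)$\Rightarrow$(1).

(1)$\Rightarrow$(3): Suppose that $\cA\not\ge^*\cN$ and that $X_1\subseteq(2^\omega)^n$ is one of its relations, with complement~$X_0$. The $m$-th power of $X_0\sqcup X_1$ is a continuous image of~$\cA^{nm}$, so it is Menger by Theorem~\ref{t:menger}. Identify $(2^\omega)^n$ with~$2^\omega$. By Lemma~\ref{l:extract}, $X_1$ is~$\mathbf\Delta^0_2$.

(3)$\Rightarrow$(4): Suppose that $\cA\not\ge^*\cN$ has only unary relations. By~(3), they are all~$\mathbf\Delta^0_2$. Making countably many such sets clopen gives a Polish topology. By Hurewicz's theorem \cite[7.10]{Kechris}, a Polish space is either $\sigma$-compact or contains a closed copy of~$\omega^\omega$. The latter is excluded because $\cA^1$ is Menger. Now apply Remark~\ref{r:unary} and Theorem~\ref{t:compact}.

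Statement~(1) fails under CH by~\cite{Canjar}. It holds in Shelah's model without $P$-points~\cite{Wimmers}.
\end{proof}

\begin{remark}
It matters in~(2) that the ultrafilter belongs to~$V$. By Theorem~\ref{t:scott}, the extension $V[G]$ always contains an ultrafilter base for the ground reals that computes no dominating function, even with the help of a suitable list.
\end{remark}

\section{An expansion strictly between Cantor and Baire space}

Hurewicz's theorem, which is also used in~\cite{AMSS}, leaves no room between $\sigma$-compactness and the Menger property in Polish spaces. Existential topologies, however, need not be regular. In this section we use this to find an intermediate expansion in ZFC.

\begin{theorem}\label{t:between}
There is a $\mathbf\Delta^0_2$ relation $E\subseteq2^\omega\times2^\omega$ such that
\[
\cC<^*(\cC,E)<^*\cN.
\]
\end{theorem}

\begin{proof}
Choose pairwise disjoint sets $C_i\subseteq2^\omega$, each consisting of a point~$z_i$ and an infinite sequence converging to it, so that $\{z_i:i\in\omega\}$ is dense. Write $x\sim_i y$ if either $x=y=z_i$, or $x$ and~$y$ have a common initial segment with no extension in~$C_i$. Note that the points of $C_i\setminus\{z_i\}$ are related to nothing. Put $\iota_i(y)=1^{i+1}0y$, and let
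\[
E=\{(0x,\iota_i(y)): i\in\omega\text{ and }x\sim_i y\}.
\]
This is the union of an open set and a discrete set, so it is~$\mathbf\Delta^0_2$. Let $\cA=(\cC,E)$. We use the countable sets
\[
Q_0=\Bigl\{0x:x\in\bigcup_iC_i\Bigr\},\qquad
Q_1=\{1^\omega\}\cup\bigcup_i\iota_i[C_i],\qquad Q=Q_0\cup Q_1.
\]
The set~$Q_1$ is closed.

\begin{claim}
$\cA\le^*\cN$.
\end{claim}

Let $Q'\supseteq Q$ be countable and dense, so that $2^\omega\setminus Q'$ is homeomorphic to~$\omega^\omega$. Consider the topological sum of this space and the discrete space~$Q'$. We check that $E$ is locally constant on the square of this sum. If $b\notin Q_1$, then $\{a:E(a,b)\}$ is a clopen set that does not change when $b$ is moved slightly. If $b\in Q_1$, then $b$ is isolated, and this set is empty or consists of one point of~$Q_0$. So all relations of~$\cA$ are clopen on the sum. A copy of~$\cN$ computes a ground real coding them, and hence a copy of~$\cA$.

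\begin{claim}
$\cA\not\le^*\cC$.
\end{claim}

By Theorem~\ref{t:compact}, it suffices to show that $\cA^1$ is not $\sigma$-compact. Otherwise, by the Baire category theorem, some existentially compact set~$K$ would contain a usual neighborhood of some~$0z_i$. The existential formula
\[
\exists b\,[\,b\succ1^{i+1}0\wedge E(a,b)\,]
\]
holds for $a=0z_i$, and fails for $a=0x$ whenever $x\in C_i\setminus\{z_i\}$. So it does not define a relatively open subset of~$K$ in the usual topology. This is impossible.

\medskip
It remains to show that every $\cA^n$ is Menger, since Theorem~\ref{t:menger} then gives $\cN\not\le^*\cA$. We prove by induction on~$n$ that, for every finite $F\subseteq2^\omega$, the space $(2^\omega)^n$ is Menger in the topology generated by existential formulas with parameters from~$F$. The case $n=0$ is trivial. Enlarging~$F$ refines the topology, so we may assume that
\begin{equation}\label{e:F}
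\iota_i(z_i)\in F\ \Rightarrow\ 0z_i\in F.
\end{equation}

Let $N$ be the set of $n$-tuples having a repeated coordinate or a coordinate in $Q\cup F$. It is a countable union of continuous images of spaces of $(n-1)$-tuples, each with at most one extra parameter. So $N$ is Menger by induction. Let $O$ be the set of injective $n$-tuples with no coordinate in $Q_1\cup F$. It is open in the usual topology, and it contains all tuples outside~$N$.

\begin{claim}\label{cl:move}
If $\bar a\in O$ satisfies an existential formula~$\varphi$ over~$F$, then so does every $\bar a'\notin N$ that is sufficiently close to~$\bar a$ in the usual topology.
\end{claim}

Let $H$ be a finite set containing~$F$, the coordinates of~$\bar a$, and witnesses to~$\varphi$. We move the points of~$H$ as follows. Send each $a_j$ to~$a'_j$. If $a_j=0z_i$ and $\iota_i(z_i)\in H$, write $a'_j=0x'$ and send $\iota_i(z_i)$ to $\iota_i(x')$. This point is not a coordinate of~$\bar a$, since it lies in~$Q_1$, and it is not in~$F$ by~\eqref{e:F}. Leave all other points fixed.

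For $\bar a'$ close to~$\bar a$, this map is injective and preserves the finitely many bits mentioned in~$\varphi$. It also keeps each moved point above the same one of the strings $0$ and $1^{i+1}0$. To see that it preserves $E$ and its negation, we therefore need only consider pairs $(0x,\iota_i(y))$ from~$H$.
\begin{itemize}
\item If $x\ne y$, then whether $x\sim_i y$ depends only on their longest common initial segment. This does not change.
\item If $x=y\notin C_i$, then $\sim_i$ holds on a neighborhood of $(x,y)$.
\item If $x=y\in C_i\setminus\{z_i\}$, then $\iota_i(y)$ is fixed, and $y$ is related to nothing.
\item If $x=y=z_i$, then either both points are fixed, or the pair moves to $(0x',\iota_i(x'))$. In the latter case $x'\notin C_i$ because $\bar a'\notin N$, and so $x'\sim_i x'$.
\end{itemize}
Thus the images of the witnesses show that $\varphi(\bar a')$ holds. This proves the claim.

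\medskip
Now take a sequence of countable covers by basic existential sets. Write $O$ as a countable union of sets~$K$ that are compact in the usual topology. By Claim~\ref{cl:move}, each cover has a finite subfamily covering $K\setminus N$. This gives a function witnessing the Menger property for the points of $K\setminus N$. There is another such function for the points of~$N$. Any function dominating these countably many functions works for the whole space. This completes the induction.
\end{proof}

\end{document}
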